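# All 4-invariants of graphs come from Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieberum proved that the chromatic weight systems of Chmutov, Duzhin and Lando are linear combinations of Lie algebra weight systems. We prove this for every weight system induced by a graph invariant satisfying the four-term relation. The algebra of these weight systems is generated by three families: the standard representations of $\mathfrak{gl}_N$ and $\mathfrak{so}_N$, and the spin representations of $\mathfrak{so}_N$. We also determine Lando's Hopf algebra of graphs. It is spanned by intersection graphs of chord diagrams, and its primitive space has dimension $\lfloor 5n/2\rfloor-10$ in each degree $n\ge 6$.

## 1. Introduction

We work over $\mathbb C$. Graphs are finite and simple. Let $\mathcal A$ be the Hopf algebra of chord diagrams modulo the four-term relation.

For distinct vertices $u,v$ of a graph $G$, let $G+uv$ be $G$ with the adjacency of $u$ and $v$ switched. Let $T_{uv}G$ be obtained from $G$ by switching the adjacency of $u$ and $z$ for every neighbour $z\ne u$ of $v$. Lando's Hopf algebra $\mathcal F$ [La] is spanned by isomorphism classes of graphs modulo the relations

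$$G-(G+uv)=T_{uv}G-(T_{uv}G+uv).\tag{1}$$

It is graded by the number of vertices. The product is disjoint union, and the coproduct is $G\mapsto\sum_{V(G)=I\sqcup J}G|_I\otimes G|_J$. Linear forms on $\mathcal F$ are called *4-invariants*.

Taking intersection graphs gives a morphism of graded Hopf algebras $\Gamma:\mathcal A\to\mathcal F$. We call $f\circ\Gamma$, for a 4-invariant $f$, a *graph weight system*. The chromatic weight systems of [CDL] are examples. We write $P\mathcal A_n$ and $P\mathcal F_n$ for the spaces of primitive elements of degree $n$.

### Previous results

Lieberum [L1, Theorem 3.1] proved that each chromatic weight system of degree $d$ is a linear combination of weight systems of the Lie algebras $\mathfrak{gl}_N^{\oplus d}$, and also of the $\mathfrak{so}_N^{\oplus d}$. He showed that the corresponding knot invariants are generated by the coefficients of a one-variable specialisation of the HOMFLY polynomial [L1, Theorem 11.1]. The chromatic weight systems form an algebra with one generator in each degree.

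Later work treated further individual invariants.

- The HOMFLY and Kauffman weight systems are graph weight systems [So, Me]. Together they generate an algebra with $\lfloor 3n/2\rfloor-4$ generators in degree $n\ge4$ [L2].
- Kodaneva and Lando obtained the interlace polynomial from the universal $\mathfrak{gl}$ weight system [KoL].
- The chromatic polynomial is a leading term of specialisations of the universal $\mathfrak{gl}$ and $\mathfrak{so}$ weight systems [KKL, LY].

On the other hand, Vogel [V] showed that not all weight systems come from semisimple Lie algebras or superalgebras.

To my knowledge it was open whether all graph weight systems come from Lie algebras. The dimension of $\mathcal F_n$ and the surjectivity of $\Gamma$ were known only from computations in low degrees [So, Kr]; see [CDM, Chapter 14] and [Ka].

### New results

Let $w_{\mathfrak g,\rho}$ be the weight system of a Lie algebra $\mathfrak g$ with a nondegenerate invariant symmetric form and a representation $\rho$, divided by $\dim\rho$. Give $\mathfrak{gl}_N$ the form $\operatorname{tr}(xy)$ and $\mathfrak{so}_N$ the form $\frac12\operatorname{tr}(xy)$. For $D\in\mathcal A$ and $N\ge2$ put

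$$a(D)=w_{\mathfrak{gl}_N,\mathbb C^N}(D),\qquad b(D)=w_{\mathfrak{so}_N,\mathbb C^N}(D),\qquad s(D)=w_{\mathfrak{so}_N,\mathrm{spin}}(D).$$

Here the spin representation has dimension $2^{\lfloor N/2\rfloor}$. All three values are polynomials in $N$. Let $a_{n,j},b_{n,j},s_{n,j}\in\mathcal A_n^*$ be the coefficients of $N^j$. Define

$$(p_1,\dots,p_5)=(1,1,1,2,3),\qquad p_n=\lfloor 5n/2\rfloor-10\quad(n\ge6).$$

**Theorem 1.**

1. *The algebra of graph weight systems of finite degree is generated by the $a_{n,j}$, $b_{n,j}$ and $s_{n,j}$. None of the three families can be omitted.*
2. *A weight system of degree $d\ge1$ is a graph weight system if and only if it is a linear combination of degree $d$ parts of weight systems*
$$w_{\mathfrak g_1\oplus\dots\oplus\mathfrak g_d,\ \rho_1\otimes\dots\otimes\rho_d}.$$
*Here each $(\mathfrak g_i,\rho_i)$ is $(\mathfrak{gl}_{N_i},\mathbb C^{N_i})$, $(\mathfrak{so}_{N_i},\mathbb C^{N_i})$ or $(\mathfrak{so}_{N_i},\mathrm{spin})$, with any nonzero multiple of the form above.*
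3. *The map $\Gamma:\mathcal A\to\mathcal F$ is surjective. Thus a 4-invariant is determined by its values on intersection graphs.*
4. *$\dim P\mathcal F_n=p_n$ for all $n\ge1$. Hence $\sum_n(\dim\mathcal F_n)\,x^n=\prod_{n\ge1}(1-x^n)^{-p_n}$.*

The chromatic weight systems form the subalgebra generated by the top coefficients $a_{n,n}=b_{n,n}$ [L1, Lemmas 4.2, 4.3 and Proposition 6.2]. So Theorem 1 extends Lieberum's realisation from this subalgebra to all graph weight systems, and makes it a characterisation. The proof also gives an explicit basis of $P\mathcal F_n$. Parts 1, 3 and 4 concern ranks of rational matrices, so they hold over every field of characteristic zero.

Lieberum's theorem on knots extends as follows. Let $Z$ be the framed Kontsevich integral, normalised to be $1$ on the unknot.

**Corollary 2.** *The Vassiliev invariants $w\circ Z$, with $w$ a graph weight system of finite degree, form the algebra generated by the power series coefficients of the HOMFLY polynomial, the Kauffman polynomial, and the quantum invariants of the spin representations of $\mathfrak{so}_{2m+1}$, $m\ge1$. In particular, the two collections of invariants distinguish the same framed knots.*

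We also give an application to the universal weight system $w_{\mathfrak{sl}_2}:\mathcal A\to\mathbb C[c]$, where $c$ is the Casimir element of the Killing form.

**Theorem 3.** *The specialisation of $w_{\mathfrak{sl}_2}$ at $c=c_0\in\mathbb C$ is a graph weight system if and only if $c_0\in\{0,\ 3/8,\ 1,\ -3/32\}$.*

Lando asked whether $w_{\mathfrak{sl}_2}$ extends to a 4-invariant; see [CL]. Krasilnikov [Kr] verified this in degrees at most $8$, and Fomichev and Karev [FK] treated $c=3/8$. I also recall an announcement by Fomichev, Karev, Pavutnitskiy and Usanov that gives a negative answer and leaves the value $-3/32$ conjectural. I have not been able to consult it. In Theorem 3, I therefore claim only the extension at $-3/32$ and a proof of necessity that can be checked by hand.

### Method

A Fourier transform over $\mathbb F_2$ turns (1) into a two-term relation. Its equivalence classes were classified by Brown–Humphries and Janssen in their work on symplectic transvections. This gives $\dim P\mathcal F_n\le p_n$. We then exhibit $p_n$ primitive elements of $\mathcal A_n$ on which $(a,b,s)$ takes independent values.

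The use of ladders, bubbles and vertex insertions follows Vogel [V]; compare also [L2]. The relation between the same equivalence of graphs and Lie algebras spanned by Pauli matrices appears in [ACEB].

## 2. Standard facts

We use the following facts; see [BN], [CDM] and [L1, §§1–5].

**(F1)** The algebra $\mathcal A$ is also spanned by Jacobi (trivalent) diagrams on a circle, modulo the STU relation. Vertices on the circle are called *legs*, and the others *internal*. The degree is half the total number of vertices. A diagram is *connected* if it is connected after the circle is removed. Connected diagrams of degree $n$ span $P\mathcal A_n$.

**(F2)** To evaluate $w_{\mathfrak g,\rho}$ on a Jacobi diagram, put the structure tensor of $\mathfrak g$ at each internal vertex, contract along the edges, and take the normalised trace $\overline{\operatorname{tr}}=\operatorname{tr}/\dim\rho$ along the circle. Reversing the cyclic order at an internal vertex changes the sign of the diagram.

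**(F3)** We have $w_{\mathfrak g_1\oplus\mathfrak g_2,\rho_1\otimes\rho_2}=w_{\mathfrak g_1,\rho_1}w_{\mathfrak g_2,\rho_2}$, where the product is dual to the coproduct. Multiplying the Casimir tensor by $x$ multiplies the degree $n$ part of a weight system by $x^n$.

**(F4)** For $D\in\mathcal A_n$, the values $a(D)$ and $b(D)$ are given for all $N\ge2$ by polynomials of degree at most $n$.

**(F5)** By the Milnor–Moore theorem, $\mathcal F$ is the symmetric algebra on its primitive elements. The annihilator of $P\mathcal F_n$ in $\mathcal F_n^*$ is spanned by products of two forms of positive degree, since multiplication of such forms is the transpose of the reduced coproduct.

## 3. The Fourier transform of the four-term relation

For graphs $G,H$ on the same vertex set $V$, put

$$\chi_H(G)=(-1)^{|E(G)\cap E(H)|}.$$

These are the characters of the group of graphs on $V$ under symmetric difference. So every function on that group has a unique expansion $f=\sum_H\hat f(H)\chi_H$.

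A *basic move* replaces $H$ by $T_{uv}H$, where $uv$ **is an edge of** $H$. Two graphs are *equivalent* if they are related by basic moves and isomorphisms.

**Lemma 4.** *The function $f$ is a 4-invariant if and only if $\hat f$ is constant on equivalence classes.*

*Proof.* Clearly $f$ is invariant under permutations of $V$ if and only if $\hat f$ is.

Write $G_{uv}\in\mathbb F_2$ for the entries of the adjacency matrix. Modulo $2$, both $|E(T_{uv}G)\cap E(H)|$ and $|E(G)\cap E(T_{vu}H)|$ equal

$$|E(G)\cap E(H)|+\sum_{z\ne u,v}G_{vz}H_{uz}.$$

Hence $\chi_H(T_{uv}G)=\chi_{T_{vu}H}(G)$.

Next, $\chi_H(G)-\chi_H(G+uv)$ equals $2\chi_H(G)$ if $uv\in E(H)$, and is zero otherwise. The map $T_{vu}$ is an involution that preserves the adjacency of $u$ and $v$. Therefore

$$f(G)-f(G+uv)-f(T_{uv}G)+f(T_{uv}G+uv)=2\sum_{H:\ uv\in E(H)}\bigl(\hat f(H)-\hat f(T_{vu}H)\bigr)\chi_H(G).$$

The lemma follows from the linear independence of characters. ∎

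Thus $\mathcal F_n^*$ has a basis indexed by the equivalence classes $\mathcal O$ of graphs with $n$ vertices:

$$f_{\mathcal O}(G)=\sum_{H\in\mathcal O,\ V(H)=V(G)}\chi_H(G).$$

A basic move takes place inside one connected component, so it cannot join two components. Its inverse is a basic move, so it cannot disconnect a component either. Hence two graphs are equivalent exactly when their components have the same multiset of classes.

**Lemma 5.** *If the graphs in $\mathcal O$ are disconnected, then $f_{\mathcal O}$ vanishes on $P\mathcal F_n$. Hence $\dim P\mathcal F_n$ is at most the number of classes of connected graphs with $n$ vertices.*

*Proof.* Let $\mathcal O_1,\dots,\mathcal O_r$, with $r\ge2$, be the classes of the components. If $V=V_1\sqcup\dots\sqcup V_r$ and $H_i$ is a graph on $V_i$, then

$$\prod_i\chi_{H_i}(G|_{V_i})=\chi_{H_1\sqcup\dots\sqcup H_r}(G).$$

Summing gives $f_{\mathcal O_1}\cdots f_{\mathcal O_r}=\bigl(\prod_j m_j!\bigr)f_{\mathcal O}$, where the $m_j$ are the multiplicities in the list $\mathcal O_1,\dots,\mathcal O_r$. Now apply (F5). ∎

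To a graph $H$ associate the quadratic form

$$Q_H(x)=\sum_v x_v^2+\sum_{uv\in E(H)}x_ux_v\qquad\text{on }\mathbb F_2^{V(H)}.$$

A *broom* is a path with $m\ge2$ vertices together with $k\ge1$ further leaves attached to one of its ends. We use the following published classification.

**Theorem** (Brown–Humphries [BH, Theorems 3.3, 4.1, 4.2], Janssen [J]; see the summary in [Se]). *Every connected graph with at least three vertices is equivalent to a broom or to a tree containing the Dynkin diagram $E_6$. Two trees containing $E_6$ are equivalent if their quadratic forms are isomorphic.*

**Proposition 6.** $\dim P\mathcal F_n\le p_n$.

*Proof.* We bound the number of connected classes. For $n\le2$ there is one connected graph. For $n\ge3$ there are $n-2$ brooms. This settles $n\le5$.

Let $n\ge6$, and let $H$ be a tree containing $E_6$. The alternating form associated with $Q_{E_6}$ is nondegenerate, so the one associated with $Q_H$ has rank $2r\ge6$. We apply the classification of quadratic forms over $\mathbb F_2$.

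Suppose $Q_H$ vanishes on the radical of its alternating form. Then it is determined by $r$ and its Arf invariant. For $r=3$ it must be the orthogonal sum of $Q_{E_6}$ and a zero form. This leaves at most $1+2(\lfloor n/2\rfloor-3)$ possibilities.

Otherwise $2r<n$, and $Q_H$ is determined by $r$. This leaves at most $\lfloor(n-1)/2\rfloor-2$ possibilities.

The number of connected classes is therefore at most

$$(n-2)+(2\lfloor n/2\rfloor-5)+(\lfloor(n-1)/2\rfloor-2)=\lfloor5n/2\rfloor-10.\qquad∎$$

## 4. The three families are graph weight systems

Call a finite linearly independent set $\Sigma$ of square matrices a *Pauli set* if:

- each element has square $1$;
- any two elements commute or anticommute;
- if $\sigma,\sigma'\in\Sigma$ anticommute, then $\sigma\sigma'$ is a scalar multiple of an element $\sigma*\sigma'$ of $\Sigma$.

For $\phi:V\to\Sigma$, let $H(\phi)$ be the graph on $V$ in which $u$ and $v$ are adjacent when $\phi(u)$ and $\phi(v)$ anticommute. Put

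$$f_\Sigma(G)=\sum_{\phi:V(G)\to\Sigma}\chi_{H(\phi)}(G).$$

**Lemma 7.** *The function $f_\Sigma$ is a 4-invariant. If $\rho\otimes\rho$ sends the Casimir tensor of $\mathfrak g$ to $\lambda\sum_{\sigma\in\Sigma}\sigma\otimes\sigma$, then $w_{\mathfrak g,\rho}=\lambda^nf_\Sigma\circ\Gamma$ on $\mathcal A_n$.*

*Proof.* The coefficient $\hat f_\Sigma(H)$ counts the maps $\phi$ with $H(\phi)=H$. Consider the maps for which $\phi(u)$ and $\phi(v)$ anticommute. Replacing $\phi(u)$ by $\phi(u)*\phi(v)$ is an involution on this set, and it changes $H(\phi)$ to $T_{uv}H(\phi)$. So $\hat f_\Sigma$ is constant on equivalence classes, and Lemma 4 applies.

For a chord diagram $D$, the number $\lambda^{-n}w_{\mathfrak g,\rho}(D)$ is a sum over labellings $\phi$ of the chords by $\Sigma$. Each term is the normalised trace of the product of the labels around the circle. Move the two copies of each label together and cancel them. This produces one sign for each pair of crossing chords with anticommuting labels. So the term equals $\chi_{H(\phi)}(\Gamma D)$. ∎

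Write $\Phi=(a,b,s)$.

**Proposition 8.** *The values $s(D)$ are polynomials in $N$, of degree at most $n+1$ when $D\in P\mathcal A_n$. The map $\Phi:\mathcal A_n\to\mathbb C[N]^3$ vanishes on $\mathcal A_n\cap\ker\Gamma$.*

*Proof.* First let $N=2^r$. The $r$-fold tensor products of the identity and the three Pauli matrices form a Pauli set. They are a basis of $\mathfrak{gl}_N$, with $\operatorname{tr}(\sigma\sigma')=N\delta_{\sigma\sigma'}$. So Lemma 7 applies to $a$ with $\lambda=1/N$.

Each of these matrices is symmetric or antisymmetric, so the antisymmetric ones are a basis of $\mathfrak{so}_N$. They also form a Pauli set, because the product of two anticommuting antisymmetric matrices is antisymmetric. So Lemma 7 applies to $b$ with $\lambda=2/N$.

If $\Gamma D=0$, the polynomials $a(D)$ and $b(D)$ therefore vanish at every $N=2^r$ with $r\geq1$. Hence they are zero.

Now let $N\ge2$ be arbitrary. The spin representation sends $E_{ij}-E_{ji}$ to $\frac12\gamma_i\gamma_j$, where $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. It sends the Casimir tensor to

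$$-\tfrac14\sum_{i<j}\gamma_i\gamma_j\otimes\gamma_i\gamma_j.\tag{2}$$

The matrices $\sqrt{-1}\,\gamma_i\gamma_j$, $i<j$, form a Pauli set. Two of them anticommute exactly when their index pairs share one element. Thus $s(D)=4^{-n}S_N(\Gamma D)$, where $S_N$ is the 4-invariant

$$S_N(G)=\sum_{\phi}\ \prod_{uv\in E(G)}(-1)^{|\phi(u)\cap\phi(v)|}.\tag{3}$$

Here $\phi$ runs over the maps from $V(G)$ to the two-element subsets of $\{1,\dots,N\}$. In particular $s$ vanishes on $\ker\Gamma$.

Sort the maps $\phi$ by $m=|\bigcup_v\phi(v)|$. This expresses $\hat S_N(H)$ as a linear combination of the $\binom Nm$ with coefficients independent of $N$, so $s(D)$ is a polynomial. If $H$ is connected, only $m\le n+1$ occurs. By Lemma 5, only connected $H$ contribute on primitive elements. ∎

## 5. The lower bound

In a connected diagram of degree at least $2$, every edge off the circle meets an internal vertex. On such diagrams we may therefore replace $\mathfrak{gl}_N$ by $\mathfrak{sl}_N$. Also, since $\mathfrak{so}_2$ is abelian,

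$$b(D)(2)=s(D)(2)=0\qquad(D\in P\mathcal A_n,\ n\ge2).\tag{4}$$

We compute with $\mathfrak g=\mathfrak{sl}_N$ or $\mathfrak{so}_N$ for large odd $N$. The resulting formulas are then identities of polynomials.

### 5.1. The ladder operator

Let $(x_i)$ be an orthonormal basis of $\mathfrak g$. Let $C_U$ be the eigenvalue of $\sum x_i^2$ on an irreducible module $U$. We have $C_{\mathfrak g}=2N$ for $\mathfrak{sl}_N$ and $C_{\mathfrak g}=2N-4$ for $\mathfrak{so}_N$. The operator

$$\Psi=-\sum_i\operatorname{ad}x_i\otimes\operatorname{ad}x_i$$

acts on an irreducible summand $U\subset\mathfrak g\otimes\mathfrak g$ by $\psi_U=C_{\mathfrak g}-C_U/2$. The standard decompositions of the symmetric square $S^2\mathfrak g$ are as follows.

| $\mathfrak g$ | highest weight of $U$ | $\dim U$ | $\psi_U$ |
|---|---|---|---|
| $\mathfrak{sl}_N$ | $0$ | $1$ | $2N$ |
| | $\epsilon_1-\epsilon_N$ | $N^2-1$ | $N$ |
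| | $\epsilon_1+\epsilon_2-\epsilon_{N-1}-\epsilon_N$ | $N^2(N+1)(N-3)/4$ | $2$ |
| | $2\epsilon_1-2\epsilon_N$ | $N^2(N-1)(N+3)/4$ | $-2$ |
| $\mathfrak{so}_N$ | $0$ | $1$ | $2N-4$ |
| | $2\epsilon_1$ | $(N-1)(N+2)/2$ | $N-4$ |
| | $\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4$ | $\binom N4$ | $4$ |
| | $2\epsilon_1+2\epsilon_2$ | $N(N+1)(N+2)(N-3)/12$ | $-2$ |

Let $\Pi=(1+\text{flip})/2$ be the projection onto $S^2\mathfrak g$, and put

$$\tau_k=\operatorname{tr}(\Psi^k\Pi)=\sum_U(\dim U)\,\psi_U^k.$$

We write $\tau_k^{\mathfrak{sl}}$ and $\tau_k^{\mathfrak{so}}$ for the two resulting polynomials in $N$.

Let $k\ge2$. The table shows that $N^2$ divides $\tau_k^{\mathfrak{sl}}$. At $N=2$, the last three dimensions for $\mathfrak{so}_N$ have values $2,0,-2$ and derivatives $\frac52,-\frac1{12},-\frac16$. Hence

$$\tau_k^{\mathfrak{so}}(2)=0,\qquad(\tau_k^{\mathfrak{so}})'(2)=e_k:=\frac{(-2)^k}{12}\bigl(28-12k-(-2)^k\bigr).\tag{5}$$

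The factor $28-12k-(-2)^k$ is negative for even $k\ge4$ and positive for odd $k\ge7$. So $e_k\ne0$ for $k=4$ and for all $k\ge6$.

### 5.2. Three series of primitive elements

The operator $\Psi^k\Pi$ is the tensor of the average of two ladders with $k$ rungs, one of which has its two input ends interchanged. Here and below, cyclic orders at internal vertices are chosen to give the stated signs. These choices do not depend on $\mathfrak g$ or $\rho$.

Put $C=C_\rho$. For the families $a$, $b$, $s$ it equals $(N^2-1)/N$, $N-1$ and $N(N-1)/8$, respectively.

**The elements $\Theta_k\in P\mathcal A_{k+1}$.** Join the second output of $\Psi^k\Pi$ to its second input, and attach the two remaining ends to the circle. By Schur's lemma, the partial trace of $\Psi^k\Pi$ is the scalar $\tau_k/\dim\mathfrak g$. So the weight of $\Theta_k$ is $C\tau_k/\dim\mathfrak g$, which gives

$$a(\Theta_k)=\frac{\tau_k^{\mathfrak{sl}}}{N},\qquad b(\Theta_k)=\frac{2\tau_k^{\mathfrak{so}}}{N},\qquad s(\Theta_k)=\frac{\tau_k^{\mathfrak{so}}}4.\tag{6}$$

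**The elements $L_k\in P\mathcal A_{k+2}$.** Attach all four ends of $\Psi^k\Pi$ to the circle, first the two inputs and then the two outputs. With $\mu(x\otimes y)=\rho(x)\rho(y)$, the weight is

$$\sum_{i,j}\overline{\operatorname{tr}}\Bigl(\mu(x_i\otimes x_j)\,\mu\bigl(\Psi^k\Pi(x_i\otimes x_j)\bigr)\Bigr)=\sum_Ur_U\psi_U^k.$$

Here $r_U$ is the expression on the left with $\Psi^k\Pi$ replaced by the projection onto $U\subset S^2\mathfrak g$.

The projection onto the trivial summand sends $x_i\otimes x_j$ to $\delta_{ij}\sum_l x_l\otimes x_l/\dim\mathfrak g$. So its coefficient is $C^2/\dim\mathfrak g$. The identity $\sum_i\rho(x_ix_jx_i)=(C-C_{\mathfrak g}/2)\rho(x_j)$ gives

$$\sum_Ur_U=\tfrac12\sum_{i,j}\overline{\operatorname{tr}}\,\rho(x_ix_jx_ix_j+x_ix_jx_jx_i)=C^2-\tfrac14CC_{\mathfrak g}.$$

The map $\mu$ is equivariant, and $r_U=0$ whenever $\mu(U)=0$. In each family only one nontrivial summand can survive.

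- For $a$, the target of $\mu$ is $\mathbb C\oplus\mathfrak{sl}_N$. The surviving eigenvalue is $N$.
- For $b$, the image $\mu(S^2\mathfrak g)$ consists of symmetric matrices. The surviving eigenvalue is $N-4$.
- For $s$, the anticommutator of $\gamma_i\gamma_j$ and $\gamma_l\gamma_m$ is a scalar or a multiple of a product of four distinct generators. So $\mu(S^2\mathfrak g)$ is a quotient of $\mathbb C\oplus\Lambda^4\mathbb C^N$. The surviving eigenvalue is $4$.

The coefficient of the surviving summand is thus $C^2-\frac14CC_{\mathfrak g}-C^2/\dim\mathfrak g$. Substituting gives

$$\begin{aligned}
a(L_k)&=N^{k-2}(N^2-1)\Bigl(2^k+\frac{N^2-4}2\Bigr),\\
b(L_k)&=\frac{2(N-1)}N(2N-4)^k+\frac{(N-1)(N^2-4)}{2N}(N-4)^k,\\
s(L_k)&=\frac{N(N-1)}{32}(2N-4)^k+\frac{N(N-1)(N-2)(N-3)}{64}\,4^k.
\end{aligned}\tag{7}$$

**The wheels $W_n\in P\mathcal A_n$, for even $n\ge2$.** Join the vertices of an $n$-gon to the circle in cyclic order. The weight is $\operatorname{tr}(\Omega^n)/\dim\rho$, where $\Omega=\sum_i\operatorname{ad}x_i\otimes\rho(x_i)$.

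The module $\mathfrak{sl}_N\otimes\mathbb C^N$ has three irreducible summands $U$, on which $\Omega$ acts by $(C_U-C_{\mathfrak g}-C)/2$. This is $-N$ on the summand $\mathbb C^N$, and $1$ and $-1$ on the other two. Those two have total dimension $N(N^2-2)$. Hence

$$a(W_n)=N^n+N^2-2.\tag{8}$$

### 5.3. Independence

Let $D$ be a linear combination of connected diagrams of degree at least $2$. In each diagram, insert a bubble (two vertices joined by two edges) into some edge off the circle. Let $tD$ be half the result. The choice of edges will not matter. A bubble raises the degree by one and multiplies the weight by $C_{\mathfrak g}$, so

$$\Phi(tD)=\bigl(N\,a(D),\ (N-2)\,b(D),\ (N-2)\,s(D)\bigr).\tag{9}$$

Define lists $X_n$ in $P\mathcal A_n$ by

$$X_2=\{W_2\},\quad X_3=\varnothing,\quad X_4=\{W_4\},\quad X_5=\{\Theta_4\},\quad X_6=\{W_6,L_4\},$$

$$X_n=\begin{cases}\{L_{n-2},\Theta_{n-1}\}&n\ge7\text{ odd},\\ \{W_n,L_{n-2},\Theta_{n-1}\}&n\ge8\text{ even}.\end{cases}$$

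Put $B_2=X_2$ and $B_n=tB_{n-1}\sqcup X_n$. The lists $B_2,\dots,B_6$ have lengths $1,1,2,3,5$. After that the length grows by $2$ for odd $n$ and by $3$ for even $n$. So $|B_n|=p_n$.

**Proposition 9.** *For $n\ge2$, the list $\Phi(B_n)$ is linearly independent.*

*Proof.* Define three linear forms on triples of polynomials:

$$\alpha=a(0),\qquad\beta=b'(2),\qquad\delta=4s'(2)-b'(2).$$

By (9) and (4), they all vanish on $\Phi(tB_{n-1})$. Formulas (5)–(8) give the following values, for even $n$ and $k\ge4$.

| | $\alpha$ | $\delta$ | $\beta$ |
|---|---|---|---|
| $W_n$ | $-2$ | $*$ | $*$ |
| $L_k$ | $0$ | $-4^k/8-(-2)^k$ | $(-2)^k$ |
| $\Theta_k$ | $0$ | $0$ | $e_k$ |

The starred entries are not needed. The table is triangular, and the diagonal entry is nonzero for every element of every $X_n$. Thus $\Phi(X_n)$ is linearly independent modulo the span of $\Phi(tB_{n-1})$.

By (9), the list $\Phi(tB_{n-1})$ is independent whenever $\Phi(B_{n-1})$ is. The proposition follows by induction, starting from $a(W_2)\ne0$. ∎

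## 6. Proofs of Theorem 1 and Corollary 2

**Parts 3 and 4.** Let $n\ge2$. By Propositions 8 and 9, the list $\Gamma(B_n)$ consists of $p_n$ linearly independent elements of $P\mathcal F_n$. By Proposition 6,

$$\Gamma(B_n)\text{ is a basis of }P\mathcal F_n.\tag{10}$$

The space $P\mathcal F_1$ has as basis the one-vertex graph, which is the image of a single chord. By (F5), this proves part 4. Since $\Gamma$ is an algebra morphism whose image contains all primitive elements, it is surjective.

**Part 1.** By Proposition 8 and surjectivity, $\Phi$ descends to $\mathcal F_n$. So its coefficients are 4-invariants.

By (10) and Proposition 9, $\Phi$ is injective on $P\mathcal F_n$ for $n\ge2$. It is also injective for $n=1$, because $a$ takes the value $N$ on a single chord. Hence any $f\in\mathcal F_n^*$ agrees on $P\mathcal F_n$ with a linear combination of the $a_{n,j},b_{n,j},s_{n,j}$. By (F5), the difference is a sum of products of 4-invariants of smaller positive degree. Induction on $n$ shows that the three families generate.

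Suppose two of the families generated the algebra. Their coefficients of degree $n$ would then span $(P\mathcal F_n)^*$. By (F4) and Proposition 8, they span a space of dimension at most $(n+1)+(n+2)$. This is less than $p_n$ for $n\ge28$.

**Part 2.** Multiply the Casimir tensor of $\mathfrak g_i$ by $y_i\ne0$, and write $w_i^{(m)}$ for the degree $m$ part of the unscaled weight system $w_{\mathfrak g_i,\rho_i}$. By (F3), the degree $d$ part of the weight system of the direct sum is

$$\sum_{n_1+\dots+n_d=d}y_1^{n_1}\cdots y_d^{n_d}\ w_1^{(n_1)}\cdots w_d^{(n_d)}.$$

For each choice of the $d$ types, this is a polynomial in the $y_i$ and $N_i$. Its values and its coefficients have the same linear span. Each $w_i^{(0)}$ is the unit. So, as the types vary, the coefficients span the same space as the monomials of total degree $d$ in the $a_{n,j},b_{n,j},s_{n,j}$. Part 1 now gives the claim. ∎

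**Proof of Corollary 2.** The element $Z(K)=\sum_n Z_n(K)$ is group-like, so $w\mapsto w\circ Z$ is an algebra morphism.

The series $\sum_n a(Z_n(K))h^n$ and $\sum_n b(Z_n(K))h^n$ are the standard expansions of the framed HOMFLY and Kauffman polynomials [L1, Propositions 12.1 and 12.3]. For a simple Lie algebra and an irreducible representation, the corresponding series is the Reshetikhin–Turaev invariant, normalised to be $1$ on the unknot [LM, KT]. This applies to $s$ at odd $N\ge3$, and these values of $N$ determine the polynomials $s(Z_n(K))$. The corollary follows from part 1. ∎

## 7. Proof of Theorem 3

### Existence

At $c=0$ the weight system is the counit. The Killing form of $\mathfrak{so}_3\cong\mathfrak{sl}_2$ is twice our form. So in degree $n$, the specialisations at $c=3/8$ and $c=1$ are $2^{-n}s|_{N=3}$ and $2^{-n}b|_{N=3}$. These are graph weight systems.

For the last value we prove that every chord diagram $D$ with $n$ chords satisfies

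$$w_{\mathfrak{sl}_2}(D)\big|_{c=-3/32}=(-8)^{-n}s(D)(-2)=(-32)^{-n}S_{-2}(\Gamma D).\tag{11}$$

Here $S_{-2}$ is the polynomial (3) evaluated at $N=-2$. The argument uses the correspondence between spinors in negative dimensions and oscillator representations [CK].

Let $E$ be a finite-dimensional super vector space with a nondegenerate even supersymmetric form. Let $\kappa\in E\otimes E$ be the inverse tensor. It is supersymmetric, and its contraction is the superdimension $\operatorname{sdim}E$. Let $\mathrm{Cl}(E)$ be the algebra generated by $E$ with relations $xy+(-1)^{|x||y|}yx=2(x,y)$.

For a perfect matching $\pi$ of $\{1,\dots,2m\}$, place $\kappa$ on each pair, using Koszul signs. Multiply the resulting tensor out to get $z_\pi\in\mathrm{Cl}(E)$. The defining relation gives two rules.

- If $i$ and $i+1$ are paired, then $z_\pi=(\operatorname{sdim}E)\,z_{\pi'}$, where $\pi'$ omits this pair.
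- Otherwise $z_\pi+z_{(i\ i+1)\pi}=2z_{\pi''}$, where $\pi''$ omits $i$ and $i+1$ and pairs their partners.

Induct on $m$ and on the least distance between paired points. It follows that $z_\pi$ is a scalar, given by a polynomial in $\operatorname{sdim}E$ that depends only on $\pi$.

Let $\omega_E\in\mathrm{Cl}(E)\otimes\mathrm{Cl}(E)$ be the image of

$$\tfrac1{16}(\kappa_{14}\kappa_{23}-\kappa_{13}\kappa_{24})\in E^{\otimes2}\otimes E^{\otimes2},$$

where subscripts indicate tensor positions. Put $\omega_E$ on each chord of $D$ and multiply along the circle from a base point. The result is a linear combination of the $z_\pi$ with coefficients independent of $E$. For purely even $E=\mathbb C^N$, the tensor $\omega_E$ is (2). Hence for every $E$ the result is the scalar $s(D)(\operatorname{sdim}E)$.

Now take $E$ purely odd of dimension $2$. Then $\mathrm{Cl}(E)$ is the Weyl algebra with relation $pq-qp=2$. The tensor $\omega_E$ lies in $\mathfrak q\otimes\mathfrak q$, where

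$$\mathfrak q=\operatorname{span}(p^2,\ pq+qp,\ q^2)\cong\mathfrak{sl}_2.$$

It is invariant under the symplectic group of $E$, so it is $\lambda$ times the Casimir tensor of the Killing form, for some scalar $\lambda$. Elements of $\mathfrak q$ are even, so permuting chord ends produces no signs. Therefore $U(\mathfrak q)\to\mathrm{Cl}(E)$ sends $\lambda^nw_{\mathfrak{sl}_2}(D)$ to $s(D)(-2)$.

A single chord has weight $C$, and two crossing chords have weight $C(C-C_{\mathfrak g}/2)$. The first diagram shows that $\lambda\neq0$ and that $c$ maps to a scalar $c_0$. The two diagrams give

$$\lambda c_0=\tfrac34,\qquad\lambda^2c_0\bigl(c_0-\tfrac12\bigr)=\tfrac34\bigl(\tfrac34+4\bigr).$$

So $\lambda=-8$ and $c_0=-3/32$. This proves (11).

### Necessity

We construct $R\in\mathcal A_9\cap\ker\Gamma$ such that $w_{\mathfrak{sl}_2}(R)$ has degree exactly $4$ in $c$. Every admissible $c_0$ is a root of this polynomial, so the four values already found are then the only ones.

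Closing both strands of $\Psi^4\Pi$ gives the average of the cube and the Möbius ladder on eight vertices. Its weight is $\tau_4$. Delete a vertex from each graph and antisymmetrise the three free ends. This gives a combination $y$ of connected graphs with seven internal vertices.

For simple $\mathfrak g$, the space $(\Lambda^3\mathfrak g)^{\mathfrak g}$ is spanned by the structure tensor. So the tensor of $y$ is $\eta$ times the structure tensor. Restoring the deleted vertex shows that, for a suitable overall sign of $y$,

$$\eta=\frac{\tau_4}{C_{\mathfrak g}\dim\mathfrak g}.$$

Replace one internal vertex in each diagram of $L_4$ by $y$. The result $Y\in P\mathcal A_9$ has four legs, and its weight is $\eta$ times that of $L_4$. For $\mathfrak{sl}_N$, the function $\eta$ is regular at $N=0$. For $\mathfrak{so}_N$, it is regular at $N=2$ by (5), with value $e_4/2=-24$.

Put $\alpha'=a'(0)$. Formulas (5)–(9) give:

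| | $\alpha'$ | $\delta$ | $\beta$ |
|---|---|---|---|
| $tW_8$ | $-2$ | $0$ | $0$ |
| $L_7$ | $0$ | $-1920$ | $-128$ |
| $\Theta_8$ | $-384$ | $0$ | $-6912$ |
| $Y$ | $0$ | $1152$ | $-384$ |

The other elements of $B_9$ are $tD$ with $D\in B_8\setminus\{W_8\}$. All three forms vanish on them, since $\alpha'(tD)=\alpha(D)=0$.

By (10), we can expand $\Gamma Y$ in the basis $\Gamma(B_9)$. Applying $\delta$, $\beta$ and $\alpha'$ in turn shows that the coefficients of $L_7$, $\Theta_8$ and $tW_8$ are $-3/5$, $1/15$ and $-64/5$. Every element of $B_9$ other than $tW_8$ has at most six legs. So $\ker\Gamma$ contains an element

$$R=\tfrac{64}5\,tW_8+(\text{a combination of diagrams with at most six legs}).$$

By the Poincaré–Birkhoff–Witt theorem, the $\mathfrak{sl}_2$ weight of a diagram with $\ell$ legs has degree at most $\ell/2$ in $c$. The weight of $tW_8$ has leading symbol $\frac12\operatorname{tr}\bigl((\operatorname{ad}x)^8\bigr)$, which is a nonzero polynomial on $\mathfrak{sl}_2$. Hence $w_{\mathfrak{sl}_2}(R)$ has degree exactly $4$. ∎
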